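# Uniform-in-time mean-field limit and nontrivial equilibria for the Bolker–Pacala–Dieckmann–Law process on ℝᵈ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Méléard proved that the rescaled Bolker–Pacala–Dieckmann–Law (BPDL) process converges to a nonlocal logistic equation on bounded time intervals. For the homogeneous model on ℝᵈ we prove that the convergence is uniform over all times. The stability hypothesis we need holds, for example, for every positive definite competition kernel. For infinite populations we obtain the optimal rate $n^{-1/2}$ and a bias $O(n^{-1})$, uniformly in space and time. Without any stability hypothesis, we prove survival and the existence of a nontrivial equilibrium for large $n$. In the stable case we compute the first correction to the equilibrium density. The kernels need not have any moments.

## 1. Introduction

### The model

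The BPDL process [BP, FM] is a point measure $\nu_t$ on $\mathbb R^d$. Each individual gives birth at rate $\gamma$, and the offspring is displaced according to a density $D$. An individual at $x$ dies at rate
$$V_t(x)=\mu+U*X_t(x),\qquad X_t=X^n_t=\nu_t/n .$$
The mean-field equation is
$$\partial_t\xi=\gamma D*\xi-(\mu+U*\xi)\,\xi .\tag{1.1}$$

For $z\in\mathbb Z^d$ write $Q_z=z+[0,1)^d$ (a *cell*) and $f_z=f(\cdot-z)$. Let $W$ be the space of Borel functions with $\|f\|_W=\sum_z\sup_{Q_z}|f|<\infty$.

**Standing assumptions.** We have $\mu\ge0$ and $r:=\gamma-\mu>0$. The kernels $D,U\in W$ are even, continuous probability densities, and $U(0)>0$.

We let $n\ge1$ be real, which absorbs the constant $\alpha$ of [FM]. A dilation of space multiplies $n$ by a constant, so we may and do assume that $U\ge u_0>0$ on $[-1,1]^d$. The constant $r$ solves (1.1), and we identify it with the measure $r\,dx$.

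### Previous results

*Mean-field limit.* Theorem 5.3 of [FM] assumes that
$$X_0^n\to\xi_0\ \text{ weakly, in law},\qquad \sup_nE\langle X^n_0,1\rangle^3<\infty,\tag{1.2}$$
where $\xi_0$ is a deterministic finite measure. It states that, for each fixed $T$, $X^n$ converges in law in the Skorokhod space on $[0,T]$ to the continuous solution of (1.1).

The later refinements I know of also have a bounded time horizon. Finkelshtein, Kondratiev, Kozitsky and Kutoviy [FKKK] treat infinite populations on a short time interval, assuming $D\le CU$. Hoeksema and Tse [HT] prove entropic propagation of chaos under detailed balance. Fontbona and Muñoz-Hernández [FMH] obtain rates for a diffusive variant with global competition.

*Long times.* In [FM, §§6.2, 7], survival and the existence of equilibria in the continuum are left open, apart from a Poisson equilibrium under detailed balance. It is conjectured there that the surviving process approaches a state of density about the carrying capacity.

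Etheridge [E] proved survival for a stepping-stone version. Birkner and Depperschmidt [BD] proved survival and complete convergence for a discrete-time lattice model with finite-range, predominantly on-site competition. The strongest result I know for general competition is due to Maillard and Penington [MP]. They prove survival and a shape theorem on $\mathbb Z^d$, for finite-range jumps and a competition kernel with sufficiently fast exponential decay.

For (1.1) itself, convergence to $r$ is known in the monotone regime $\gamma D\ge rU$ [FT]. The $1/n$ correction to the equilibrium density has been studied at the level of perturbation equations [OC, F].

### New results

We use three hypotheses. Put
$$K=\gamma D-rU,\qquad \lambda(k)=\gamma-\hat K(k)=\gamma(1-\hat D(k))+r\hat U(k).$$

- **(L)** The only solution of (1.1) on $(-\infty,0]\times\mathbb R^d$ with $0<\inf\xi\le\sup\xi<\infty$ is $\xi\equiv r$.
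- **(S)** (L) holds, and $\lambda(k)>0$ for all $k$.
- **(R)** $U=U_1+U_2$, where $U_1\in C_c$ has an integrable Fourier transform, and $U_2\in C^{d+1}$ has all derivatives of order at most $d+1$ in $W$.

Convergence to $r$ requires some stability hypothesis, because (1.1) can have periodic steady states [KT].

**Proposition A.** *(S) holds in each of the following cases:*

1. $\gamma D\ge rU$ *(Assumption C of [FM]);*
2. $\hat U\ge0$*, with $D,\gamma,\mu$ arbitrary;*
3. *$D,U$ are arbitrary and $r/\gamma\le\varepsilon_0(D,U)$, for some $\varepsilon_0(D,U)>0$.*

For example, (S) and (R) both hold, for all $D,\gamma,\mu$, if $U$ is Gaussian or proportional to $e^{-|x|}$ or $(1+|x|^2)^{-s/2}$ with $s>d$.

**Theorem 1 (uniformity in time).** *Assume (L) and (1.2) with $\xi_0\ne0$. For every $f\in C_c(\mathbb R^d)$,*
$$\lim_{n\to\infty}\ \sup_{t\ge0}E|\langle X^n_t-\xi_t,f\rangle|=0 .$$
*Moreover, for every $\varepsilon>0$ there is $c>0$ such that $P\big(\sup_{t\le e^{cn}}|\langle X^n_t-\xi_t,f\rangle|>\varepsilon\big)\to0$.*

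This cannot hold in the full inhomogeneous setting of [FM], since on compact habitats the process dies out [FM, Theorem 6.3].

**Theorem 2 (infinite populations, optimal rate).** *Assume (R). Let $\xi_0\ge0$ be a bounded function, let $\nu_0$ be Poisson with intensity $n\xi_0$, and let $2\le p<\infty$.*

*(a) For each $T<\infty$ there is $C$ such that, for all $n$ and all $g\in W$,*
$$\sup_{t\le T}\|\langle X_t-\xi_t,g\rangle\|_{L^p}\le \frac{C\|g\|_W}{\sqrt n},\qquad \sup_{t\le T}|E\langle X_t-\xi_t,g\rangle|\le\frac{C\|g\|_W}{n}.$$

*(b) If (S) holds and $\inf_x\int_{|y-x|\le L}\xi_0(y)\,dy>0$ for some $L$, then both bounds hold with the supremum over all $t\geq0$.*

**Theorem 3 (survival and equilibria for all kernels).** *Under the standing assumptions alone:*

*(a) Fix $b>0$. For $n\ge n_0(b)$, the process survives with positive probability from every finite $\nu_0\neq0$ with $\sup_z\nu_0(Q_z)\le bn$. For a fixed $\nu_0$ with $k$ individuals, the survival probability tends to $1-(\mu/\gamma)^k$ as $n\to\infty$.*

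*(b) For large $n$ there is a translation-invariant equilibrium $\pi_n$ with $\pi_n(\nu=0)=0$ and $\pi_n(X(Q_0)<a)\le Ce^{-cn}$. Here $a,c,C>0$ do not depend on $n$.*

**Theorem 4 (the long-time state).** *Assume (S) and (R).*

*(a) For $n$ and $\nu_0$ as in Theorem 3(a), $2\le p<\infty$ and $g\in W$,*
$$\limsup_{t\to\infty}E\big[\,|\langle X_t-r,g\rangle|^p\ \big|\ \text{survival}\,\big]^{1/p}\le C_{b,p}\,n^{-1/2}\|g\|_W .$$

*(b) Under $\pi_n$, for real $f,g\in W$,*
$$nE\big[\langle X-r,f\rangle\langle X-r,g\rangle\big]=\int\frac{\gamma r}{\lambda(k)}\hat f(k)\overline{\hat g(k)}\,\frac{dk}{(2\pi)^d}+O(n^{-1/2}),$$
$$E\,\nu(Q_0)=nr-U(0)-\int\frac{\hat U(k)\hat K(k)}{\lambda(k)}\,\frac{dk}{(2\pi)^d}+O(n^{-1/2}).$$

I do not prove uniqueness of $\pi_n$, or convergence in law as $t\to\infty$ at fixed $n$.

*Method and credits.* The key estimate is Lemma 1, a space-time exponential moment bound that handles the infinite-range dependence directly. Block constructions go back to [BrD], and the use of a joint bound on bad blocks in a contour argument follows [MP]. The dichotomy in Lemma 3 is familiar from the nonlocal Fisher–KPP equation [HR]. Section 6 localizes the classical Lotka–Volterra entropy; compare [BNPR, P].

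Constants $c,C>0$ may change from line to line. They do not depend on $n$ unless we say so.

## 2. Upper bounds and the infinite process

Births and deaths have compensators $n\gamma D*X_{t-}(x)\,dx\,dt$ and $nV_{t-}(x)X_{t-}(dx)\,dt$. Thus
$$M_t(f)=\langle X_t-X_0,f\rangle-\int_0^t\langle X_s,\gamma D*f-V_sf\rangle\,ds\tag{2.1}$$
is a compensated sum of jumps, each of size at most $\|f\|_\infty/n$.

For a nonnegative sequence $h$, let $|h|$ be its sum. The sequence $w(z)=\sup_{z+[-1,1]^d}(D+U)$ is even and summable. Put
$$\kappa_0=2\gamma|w|+1,\qquad b_0=\max\{2,\kappa_0^2/(2u_0)\}.$$
Call a random configuration, or its law, *$b$-bounded* if
$$E\exp\Big(\sum_zg_z\nu(Q_z)\Big)\le e^{bn|g|}\qquad\text{for all summable }g:\mathbb Z^d\to[0,1].$$
We always take $b\ge b_0$. Configurations with at most $bn$ points per cell are $b$-bounded. So are Poisson processes of intensity at most $bn/2$.

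Let $N_z(t)=\nu_t(Q_z)$. For integers $k\ge0$, define $Z_{k,z}$ by
$$nZ_{k,z}=N_z(k)+\#\{\text{births in }Q_z\text{ during }(k,k+1]\}.$$
Then $X_t(Q_z)\le Z_{k,z}$ for $t\in[k,k+1]$.

**Lemma 1.** *If $\nu_0$ is $b$-bounded, so is every $\nu_t$. Moreover, with $\theta=1/(\kappa_0+2)$,*
$$E\exp\Big(\theta n\sum_{k,z}h_{k,z}Z_{k,z}\Big)\le e^{\theta\kappa_0bn|h|}$$
*for all summable $h$ with values in $[0,1]$.*

*Proof for finite $\nu_0$.* The birth rate in $Q_z$ is at most $\gamma(w*N)_z$, and the death rate there is at least $u_0N_z^2/n$. We use $e^x-1\le2x$ and $1-e^{-x}\ge x/2$ on $[0,1]$, together with $u_0N_z^2/(2n)\ge\kappa_0N_z-b_0n$.

Let $g(s),\beta(s)\ge0$ be deterministic sequences with $g+\beta\le1$. Give a birth in $Q_z$ at time $s$ the weight $\beta_z(s)$. The drift of
$$\exp\big(\langle g(s),N(s)\rangle+\text{total weight of births up to }s\big),$$
divided by this exponential, is at most
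$$\big\langle g'+2\gamma\, w*(g+\beta)-\kappa_0g,\ N\big\rangle+b_0n|g|.\tag{2.2}$$

Let $S_t=e^{-\kappa_0t}\exp(2\gamma t\,w*)$. On nonnegative sequences it multiplies the sum by $e^{-t}$, and the supremum by at most $e^{-t}$.

Take $\beta=0$ and $g(s)=S_{t-s}g$. The bracket in (2.2) vanishes. The supermartingale inequality gives
$$Ee^{\langle g,N(t)\rangle}\le\exp\big(n|g|\,[be^{-t}+b_0(1-e^{-t})]\big)\le e^{bn|g|}.$$

For the second claim we may assume $h_k=0$ for large $k$. Take $\beta(s)=\theta h_k$ on $(k,k+1]$ and
$$g(s)=\theta\sum_{k\ge s}S_{k-s}h_k+2\gamma\int_s^\infty S_{u-s}(w*\beta(u))\,du .$$
Then $g+\beta\le\theta(\kappa_0+2)=1$, and the bracket vanishes between integer times. Adding $\theta\sum_{k<s}\langle h_k,N(k)\rangle$ to the exponent cancels the jumps of $g$. For large $s$ the exponent equals $\theta n\sum hZ$. The required expectation is therefore at most $\exp\big(bn|g(0)|+b_0n\int_0^\infty|g|\big)$. Finally, $|g(0)|+\int_0^\infty|g|=\theta\kappa_0|h|$. ∎

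### Infinite configurations

In this subsection constants may depend on $n$, $b$ and the time horizon.

From a $b$-bounded $\nu_0$, grow the pure birth forest. Give each individual $i$ a Poisson clock of rate $\mu$. Give each ordered pair $(i,j)$, including $i=j$, a clock of rate $U(x_i-x_j)/n$. A child is alive at birth if its parent is alive. Individual $i$ dies when its own clock rings, or when the clock $(i,j)$ rings while $j$ is alive. If only the roots in $[-R,R]^d$ are initially alive, we get a finite BPDL process $\nu^R$.

Let $\Delta_z(t)$ count the individuals in $Q_z$ whose status in $\nu^R$ and $\nu^{R'}$ has differed by time $t$. A new discrepancy needs a discrepant parent or a discrepant killer. Hence
$$E\Delta_z(t)\le E\Delta_z(0)+\int_0^t\sum_yw(z-y)\,E\big[(\gamma+N^R_z(s)/n)\Delta_y(s)\big]ds .$$
By Lemma 1, $\Delta_y$ is bounded in $L^2$ and $P(N_z^R>L)\le Ce^{-L}$. So $E[N_z^R\Delta_y]\le L\,E\Delta_y+Ce^{-L/3}$ for all $L\ge1$.

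Let $m(t)=\sup_z\limsup_{R,R'\to\infty}\sup E\Delta_z(t)$, where the inner supremum is over all $b$-bounded initial laws. Fatou's lemma and optimization in $L$ give
$$m(t)\le C\int_0^tm(s)\log(e+1/m(s))\,ds .$$
By Osgood's lemma, $m\equiv0$.

Thus there is a process $\nu$ that agrees with $\nu^R$ on any bounded space-time set with probability tending to one, uniformly over $b$-bounded laws. This is the infinite BPDL process. Lemma 1 extends to it by Fatou's lemma, and the compensators pass to the limit by uniform integrability.

Write $\pi P_t$ for the law at time $t$ when the initial law is $\pi$. For finite configurations this law is continuous in the initial positions: keep the displacements fixed and use the continuity of $U$. Now use the uniform approximation by $\nu^R$, with $R$ chosen so that the limiting law puts no points on the boundary of $[-R,R]^d$. It shows that $P_t$ is weakly continuous on $b$-bounded laws, for the vague topology on configurations.

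By approximation from finite systems, $P_t$ is a semigroup that commutes with mixtures and with translations. For translations, note that a translate of a $b$-bounded law is $2^db$-bounded.

### Joint bounds on rare events

From now on $\nu_0$ is $b$-bounded, and $B=2\kappa_0b$. By Lemma 1, every moment of $Z_{k,z}$ is bounded uniformly in $n,k,z$. For summable $g\ge0$ define the event
$$H(g;k,z)=\Big\{\sum_yg_yZ_{k,z+y}\le B|g|\Big\}.$$
Let $S$ be a finite set of pairs $(k,z)$. For $g\neq0$, Lemma 1 with $h_{k,y}=\sum_{z:(k,z)\in S}g_{y-z}/|g|$ and Markov's inequality give
$$P\big(H(g;k,z)\text{ fails for all }(k,z)\in S\big)\le e^{-cn\#S},\qquad c=\theta B/2 .\tag{2.3}$$
In particular,
$$P\Big(\sup_{t\in[k,k+1]}|\langle X_t-r,f\rangle|>(B+r)\|f\|_W\Big)\le e^{-cn}.\tag{2.4}$$

**Lemma 2.** *Fix a bounded, compactly supported $f$, an integer $L\ge1$ and $\delta>0$. Call $(k,z)$ noisy if both of the following hold:*

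- *$H(1_{\{0\}};k',y)$ and $H(w;k',y)$ hold for all $k\le k'<k+L$ and all cells $Q_y$ meeting $\operatorname{supp}f_z$;*
- *$\sup_{s\le L}|M_{k+s}(f_z)-M_k(f_z)|>\delta$.*

*Then $P(\text{all of }S\text{ is noisy})\le(2e^{-cn})^{\#S}$.*

*Proof.* We may assume $|f|\le1$. On the stated $H$-events, the jump rate in $\operatorname{supp}f_z$ is at most $C_0n$. Choose $S'\subset S$ with $\#S'\ge c\#S$ whose boxes $(k,k+L]\times\operatorname{supp}f_z$ are disjoint, and fix a sign for each element of $S'$.

Let $F_s=\pm f_z$ on each box. Switch it off whenever the jump rate in the box exceeds $C_0n$, and after the signed increment first exceeds $\delta$. This integrand is predictable. Since $e^x-1-x\le x^2$ for $|x|\le1$, the exponential supermartingale gives, for $0<\vartheta\le1$,
$$E\exp\Big(\vartheta n\int dM_s(F_s)\Big)\le\exp(\vartheta^2C_0Ln\,\#S').$$
If all of $S'$ is noisy with the chosen signs, the integral is at least $\delta\,\#S'$. Take $\vartheta$ small and sum over the signs. ∎

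## 3. Persistence

**Proposition B.** *Given $a>0$ and $b$, there are $a_*,v,c,C>0$ such that, for all $t\ge1$ and $|z|_\infty\le vt$,*
$$P\Big(X_0(Q_0)\ge a,\ \inf_{s\in[t,t+1]}X_s(Q_z)<a_*\Big)\le Ce^{-cn}.$$

The proof combines a block lemma with a contour lemma.

**Lemma 3.** *There are an integer $T\ge2$, constants $0<a_1\le a$ and $a_*>0$, and events "block $(k,z)$ is good" with the following properties.*

*(i) $P(\text{all blocks in }S\text{ are bad})\le(Ce^{-cn})^{\#S}$.*

*(ii) If $(k,z)$ is good and $X_{kT}(Q_z)\ge a_1$, then $X_{(k+1)T}(Q_y)\ge a_1$ for all $|y-z|_\infty\le2$, and $X_{kT+t}(Q_z)\ge a_*$ for all $1\le t\le3T$.*

*Proof.* Let $D_0$ be the restriction of $D$ to a centred ball so large that $q=\int D_0\ge e^{-r/(4\gamma)}$. We use the local limit theorem: for a bounded centred density with finite covariance, the densities of the normalized sums converge uniformly to the Gaussian density. Hence, on each compact set,
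$$D_0^{*m}\ge c\,q^mm^{-d/2}\quad\text{for all large }m.\tag{3.1}$$

Put $\varphi_{y,j}=D_0^{*j}*1_{Q_y}$. Let $[\sigma,t]\subset[0,3T]$. Suppose that, for all $j\le m$ and $s\in[\sigma,t]$, we have $|M_s(\varphi_{y,j})|\le\delta$ and $V_s\le\kappa$ on $\operatorname{supp}\varphi_{y,j}$. The function
$$F_s=e^{-\kappa(t-s)}\sum_{j=0}^m\frac{(\gamma(t-s))^j}{j!}\varphi_{y,j}$$
satisfies $\partial_sF_s+\gamma D*F_s-V_sF_s\ge0$. Using (2.1) and integrating the martingale terms by parts, we get
$$X_t(Q_y)\ge e^{-\kappa(t-\sigma)}\frac{(\gamma(t-\sigma))^m}{m!}\langle X_\sigma,\varphi_{y,m}\rangle-C\delta ,\tag{3.2}$$
where $C$ depends on $T,m,\kappa$ but not on $\delta$.

We choose the constants in the following order. The inequalities (3.3) and (3.5) are instances of (3.2) with $\kappa=\kappa_1:=\mu+B|w|$, and their hypotheses will hold on good blocks.

**1.** Write $w_j(y)=w(y)1_{|y|_\infty\ge j}$. Choose $R\ge1$ with $B|w_R|\le r/4$, and put $\eta=r/(4|w|)$.

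**2.** By (3.1), choose $m_1$ such that $\inf_{Q_0}\varphi_{y,m_1}>0$ for all $|y|_\infty\le2$. For these $y$,
$$X_T(Q_y)\ge c_1X_{T-1}(Q_0)-C\delta,\tag{3.3}$$
where $c_1>0$ does not depend on $T$.

**3.** Put $m_2=\lfloor\gamma(T-1)\rfloor$, and choose $T$ so large that
$$e^{-(\gamma-r/2)(T-1)}\frac{(\gamma(T-1))^{m_2}}{m_2!}\inf_{Q_0}\varphi_{0,m_2}\ge\frac2{c_1}.\tag{3.4}$$
This is possible: by Stirling's formula and (3.1), the left side is at least $cT^{-(d+1)/2}e^{r(T-1)/4}$.

**4.** Let $\Lambda\subset\mathbb Z^d$ be the set of indices within sup-distance $R$ of the index of a cell meeting $\bigcup_{j\le m_2}\operatorname{supp}\varphi_{0,j}$. Choose $m_3$ such that $\varphi_{y,m_3}$ is bounded below on all cells of $\Lambda$, for all $|y|_\infty\le2$. For these $y$ and $\sigma+1\le t\le3T$,
$$X_t(Q_y)\ge c_2\max_{y'\in\Lambda}X_\sigma(Q_{y'})-C\delta .\tag{3.5}$$

**5.** Put $a_1=\min(a,c_2\eta/2)$ and $a_*=c_2a_1/2$. Finally, take $\delta$ small.

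Let $\Phi$ be the finite family of all $\varphi_{y,j}$ with $|y|_\infty\le2$ and $j\le\max m_i$. Call block $(0,0)$ *good* if:

- $H(g;k,y)$ holds for $g\in\{1_{\{0\}},w,w_R\}$, all $0\le k<3T$, and all cells $Q_y$ meeting the support of a member of $\Phi$;
- $\sup_{s\le3T}|M_s(\varphi)|\le\delta$ for all $\varphi\in\Phi$.

Define block $(k,z)$ by shifting time by $kT$ and space by $z$.

A bad block exhibits one of a fixed number $J$ of types of failure. Either an $H$-event fails at a given offset, or the block is noisy for a given $\varphi$. If all of $S$ is bad, at least $\#S/J$ blocks share a type. Summing (2.3) and Lemma 2 over types and subsets of $S$ proves (i).

For (ii), let $(0,0)$ be good and $X_0(Q_0)\ge a_1$. Then $V_s\le\kappa_1$ on all relevant supports. Inequality (3.5) with $\sigma=0$ gives $X_t(Q_0)\ge a_*$ on $[1,3T]$. For the other claim there are two cases.

- Some cell of $\Lambda$ has mass at least $\eta$ at some time $\sigma\le T-1$. Then (3.5) gives $X_T(Q_y)\ge2a_1-C\delta\ge a_1$.
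- No cell of $\Lambda$ does. Then $V_s\le\mu+\eta|w|+B|w_R|\le\gamma-r/2$ on $\operatorname{supp}\varphi_{0,j}$, for $j\le m_2$ and $s\le T-1$. By (3.2) and (3.4), $X_{T-1}(Q_0)\ge2a_1/c_1-C\delta$. Now (3.3) gives $X_T(Q_y)\ge a_1$. ∎

**Lemma 4.** *Suppose sites of $\{0,\dots,\ell\}^2$ are declared bad at random, with $P(\text{all of }S\text{ is bad})\le p^{\#S}$ for all $S$. Then with probability at least $1-Cp^{1/4}$ there is an up-right path of good sites from $(0,0)$ to $(\ell,\ell)$. The constant $C$ is absolute.*

*Proof.* Suppose $(0,0)$ is good, but the set $\mathcal C$ of sites reached from it by good up-right paths omits $(\ell,\ell)$. The edges between $\mathcal C$ and the component of $(\ell,\ell)$ in its complement form a minimal cut. By planar duality, this cut is a self-avoiding dual path from the bottom or right side to the left or top side, with $\mathcal C$ on its left. Let $m$ be its length.

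The quantity $x_2-x_1$ is negative at the start of the path and positive at its end. So at least half of the steps go up or left, and there are at most $2m$ possible starting points.

Each up or left step has a bad site on its right, and each site arises in this way at most twice. The path therefore determines at least $m/4$ bad sites. The failure probability is at most $p+\sum_{m\ge1}2m3^mp^{m/4}$. This proves the claim for small $p$, and it is trivial otherwise. ∎

*Proof of Proposition B.* Put $v=1/(6T)$. Choose $\ell\ge0$ with $1\le t-2\ell T<2T+1$. Then $|z|_\infty\le vt$ implies $|z|_\infty\le2\ell$. Choose lattice points $0=z_0,\dots,z_{2\ell}=z$ with increments of sup norm at most 1.

Map $(i,j)\in\{0,\dots,\ell\}^2$ to the block $(i+j,\ z_{i+j}+(i-j)e_1)$. This map is injective, and an up-right step moves the spatial index by at most 2. By Lemmas 3(i) and 4, a good path exists outside an event of probability $Ce^{-cn}$. Apply Lemma 3(ii) along this path. ∎

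### Proof of Theorem 3

*(a)* Fix $a\in(0,1]$. Let $\tau$ be the first time at which some cell contains at least $an$ individuals. Before $\tau$, all death rates are at most $\mu+a|w|$.

Every individual sends its offspring to some cell with probability bounded below. So it may place $\lceil an\rceil$ offspring there in one time unit, without its own death or theirs. Hence, on $\{\tau>k,\ \nu_k\ne0\}$, the conditional probability of $\tau\le k+1$ is at least some $p(n)>0$. It follows that $P(\tau<\infty)>0$, and that survival implies $\tau<\infty$ almost surely.

At time $\tau$ every cell has at most $bn$ individuals. The strong Markov property and Proposition B give
$$P(\text{survival})\ge(1-Ce^{-cn})P(\tau<\infty).\tag{3.6}$$
This proves the first claim.

Up to time $\tau$, the population size dominates a linear birth-and-death process with rates $\gamma$ and $\mu+a|w|$. Thus $P(\tau<\infty)\ge1-((\mu+a|w|)/\gamma)^k$. Let $n\to\infty$ and then $a\to0$. The matching upper bound follows by removing competition.

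*(b)* Let $\pi$ be the Poisson law with intensity $nr$. The averages $t^{-1}\int_0^t\pi P_s\,ds$ are translation invariant and $b$-bounded, hence tight. Let $\tilde\pi$ be a limit point.

Being translation invariant, $\tilde\pi$ puts no points on cell boundaries. It is therefore $b$-bounded, and Proposition B gives $\tilde\pi(X(Q_0)<a_*)\le Ce^{-cn}$. By continuity of $P_t$, it is invariant.

Let $\pi_n=\tilde\pi(\,\cdot\mid\nu\neq0)$. For large $n$ the conditioning event has probability at least $1/2$. Since $1+2(e^x-1)\le e^{2x}$, the law $\pi_n$ is $2b$-bounded. It is invariant because $\tilde\pi$ and the empty state are. ∎

## 4. Relaxation

**Proposition C.** *Assume (L). Given $a,b,\varepsilon$ and a continuous $f\in W$, there are $t_0,c,C$ such that, for $t\ge t_0$ and $|z|_\infty\le vt/2$,*
$$P\Big(X_0(Q_0)\ge a,\ \sup_{s\in[t-1,t]}|\langle X_s-r,f_z\rangle|>\varepsilon\Big)\le Ce^{-cn}.$$

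*Proof.* By (2.4) we may assume $f\in C_c$. Choose $f^1,f^2,\ldots\in C_c$ such that every element of $C_c$ is a uniform limit of members of this family with supports in a common compact set.

Call a path of measures $(Y_s)_{-R\le s\le0}$ *$R$-admissible* if:

- for all $s$, all $|y|_\infty\le R$ and all $0\le j\le R$,
$$a_*\le Y_s(Q_y)\le B,\qquad \sum_{y'}w_j(y')Y_s(Q_{y+y'})\le B|w_j|;$$
- the weak form of (1.1), tested on $f^1,\dots,f^R$ between any two times, holds with error at most $1/R$.

We claim that, for $R$ large, every $R$-admissible path satisfies $\sup_{[-1,0]}|\langle Y_s-r,f\rangle|\le\varepsilon$.

Suppose not, and take counterexamples $Y^R$ with $R\to\infty$. For each $j$, the maps $s\mapsto\langle Y^R_s,f^j\rangle$ are uniformly bounded, and uniformly Lipschitz up to an error $1/R$. Along a subsequence, $Y^R_s$ therefore converges vaguely, locally uniformly in $s$, to a continuous path $(\xi_s)_{s\le0}$.

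The tail bounds and the continuity of the kernels imply that $D*Y_s^R\to D*\xi_s$ and $U*Y^R_s\to U*\xi_s$ locally uniformly. So $\xi$ is a weak solution of (1.1). It gives every closed cell a mass between $a_*$ and $3^dB$.

Consequently $V=\mu+U*\xi$ lies between $u_0a_*$ and a constant. Variation of constants, with the initial time sent to $-\infty$, shows that $\xi_t$ has the bounded density
$$\xi_t(x)=\gamma\int_{-\infty}^te^{-\int_s^tV_u(x)du}\,D*\xi_s(x)\,ds .$$
In particular $\xi_t\ge c\int_{t-1}^tD*\xi_s\,ds$. Iterate this $m$ times, where $D^{*m}$ is bounded below on $[-1,1]^d$. We obtain $\inf\xi>0$. By (L), $\xi\equiv r$, a contradiction. The claim follows.

Fix such an $R$, and let $Y_s$ be $X_{t+s}$ recentred at $z$. For $t_0$ large, Proposition B applies to all the cells and times involved. Together with (2.3), Lemma 2 and a finite union bound, it shows that
$$P(X_0(Q_0)\ge a,\ Y\text{ is not }R\text{-admissible})\le Ce^{-cn}.\qquad∎$$

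### Proof of Theorem 1

Since $\xi_0\neq0$, there are $a,b$ and a fixed finite set of cells such that the following event $E_n$ has probability tending to one: $\langle X_0,1\rangle\le b$, and one of these cells has $X_0$-mass at least $a$.

Conditioning on $\nu_0$ and applying Proposition C, we get
$$P\Big(E_n,\ \sup_{s\in[t-1,t]}|\langle X_s-r,f\rangle|>\varepsilon/2\Big)\le Ce^{-cn}\qquad(t\ge t_0).\tag{4.1}$$
Let $n\to\infty$ at fixed $t$. Theorem 5.3 of [FM] then gives $|\langle\xi_t-r,f\rangle|\le\varepsilon/2$ for $t\ge t_0$. The same theorem gives uniform convergence in probability on $[0,t_0]$.

Hence $\sup_tP(|\langle X_t-\xi_t,f\rangle|>\varepsilon)\to0$. Summing (4.1) over $O(e^{cn/2})$ unit intervals proves the pathwise claim.

Finally, given $\nu_0$, Lemma 1 applies with $b=b_0\vee\langle X_0,1\rangle$ and yields $E[e^{X_t(Q_z)/b}\mid\nu_0]\le e$. By (1.2), $\langle X_t,f\rangle$ is therefore bounded in $L^2$ uniformly in $n$ and $t$. This upgrades the convergence to $L^1$. ∎

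## 5. Sharp rates

### Separating variables

Under (R) there are $k_j\in\mathbb R^d$ and continuous complex functions $\psi_j$ with
$$U(x-y)=\sum_je^{ik_j\cdot x}\psi_j(y)\quad(x\in Q_0,\ y\in\mathbb R^d),\qquad\sum_j\|\psi_j\|_W<\infty .\tag{5.1}$$

For $U_2$, expand $\chi(x)U_2(x-y)$ in a Fourier series in $x$, where $\chi$ is smooth, equals 1 on $Q_0$ and is supported in $(-\pi,\pi)^d$. By integration by parts, the coefficient of index $l\in\mathbb Z^d$ has $W$-norm $O((1+|l|)^{-d-1})$.

For $U_1$, take $L$ large and choose $k_0$ with $\sum_l|\hat U_1(k_0+2\pi l/L)|<\infty$. Almost every $k_0$ works. On $[-L/2,L/2]^d$, the function $U_1$ is then an absolutely convergent sum of exponentials. Evaluate this sum at $x-y$ and multiply by a continuous cutoff in $y$.

### The error equation

Let $A=K-\gamma\delta_0$, acting by convolution. By Wiener's lemma, its spectrum in the Banach algebra $\mathbb C\delta_0+L^1$ is the closure of $\{-\lambda(k)\}$. Since $\lambda(k)\to\gamma$ at infinity, (S) and the spectral radius formula give
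$$\|e^{tA}\|_{TV}\le Ce^{-\lambda_0t}\quad\text{for some }\lambda_0>0 .$$
Without (S), everything in this subsection holds for $t\le T$, with constants depending on $T$.

Let $G_t(y)$ be the mass that the measure $\exp(|K|*)\,|e^{tA}|$ gives to $y+(-1,1)^d$. If $|g|\le1_{Q_z}$ and $s\in[t,t+1]$, then
$$\sup_{Q_{z+y}}|e^{sA}g|\le G_t(y),\qquad\sum_yG_t(y)\le Ce^{-\lambda_0t}.\tag{5.2}$$

Let $\xi$ solve (1.1) with bounded initial datum. It exists, is unique and is bounded on bounded time intervals [FM, Proposition 7.2]. Put $u=X-\xi$. Then
$$du=(Au-\rho)\,dt+dM,\qquad\rho=u\cdot U*(X-r)+(\xi-r)\cdot U*u .$$
For $g\in W$, it follows that
$$\langle u_t,g\rangle=\langle u_0,e^{tA}g\rangle+I_t(g)-\int_0^t\langle\rho_{t-s},e^{sA}g\rangle\,ds,\tag{5.3}$$
where $I_t(g)=\int_0^tdM_s(e^{(t-s)A}g)$. All terms converge absolutely, by Lemma 1.

Fix $p\ge2$. Taking suprema over deterministic complex Borel functions $g$, define
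$$e_z(t)=\sup_{|g|\le1_{Q_z}}\|\langle u_t,g\rangle\|_p,\qquad q_z(t)=\sup_{|g|\le1_{Q_z}}\|\langle\rho_t,g\rangle\|_p .$$
Then $\|\langle u_t,g\rangle\|_p\le\sum_ze_z(t)\sup_{Q_z}|g|$ for every $g\in W$.

There are at most $2nZ_{k,y}$ jumps in $Q_y$ during $(k,k+1]$. Split $I_t(g)$ into these space-time boxes and apply the Burkholder–Davis–Gundy inequality to each piece. By (5.2), $\|I_t(g)\|_p\le Cn^{-1/2}\|g\|_W$. Therefore
$$e_z(t)\le Ce^{-\lambda_0t}\sup_ye_y(0)+Cn^{-1/2}+\int_0^t\sum_yG_s(y)\,q_{z+y}(t-s)\,ds .\tag{5.4}$$

**Lemma 5.** *On any time range where $\xi$ is bounded,*
$$q_z(t)\le\varepsilon\, e_z(t)+C\|\xi_t-r\|_\infty\sup_ye_y(t)+C_\varepsilon e^{-c_\varepsilon n}\tag{5.5}$$
*holds in each of the following two situations:*

*(i) for all $t$ and $z$, with $\varepsilon=(B+r)\sum_j\|\psi_j\|_W$;*

*(ii) for any $\varepsilon>0$, $t\ge t_0(\varepsilon)$ and $|z|_\infty\le vt/2$, provided (L) holds and $P(X_0(Q_0)<a)\le Ce^{-cn}$.*

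*Proof.* Let $|g|\le1_{Q_z}$. The second part of $\rho$ contributes $\int g(x)(\xi_t(x)-r)\langle u_t,U(x-\cdot)\rangle\,dx$. Minkowski's inequality bounds its norm by the middle term of (5.5).

By (5.1), the first part contributes
$$\sum_j\langle u_t,g\,e^{ik_j\cdot(\cdot-z)}\rangle\,\zeta_j,\qquad\zeta_j=\langle X_t-r,\psi_j(\cdot-z)\rangle .$$
For any threshold $\varepsilon_j$, Hölder's inequality and the moment bounds show that the $j$th term has $L^p$ norm at most
$$\varepsilon_je_z(t)+C\|\psi_j\|_W\,P(|\zeta_j|>\varepsilon_j)^{1/(2p)} .$$

For (i), take $\varepsilon_j=(B+r)\|\psi_j\|_W$ and use (2.4). For (ii), keep these thresholds for $j>J$, where $J$ is so large that they sum to at most $\varepsilon/2$. For $1\le j\le J$, take $\varepsilon_j=\varepsilon/(2J)$ and use Proposition C. ∎

### Proof of Theorem 2

*(a)* Put $e(t)=\sup_{s\le t}\sup_ze_z(s)$, which is finite. The Poisson initial law gives $e(0)\le Cn^{-1/2}$. By (5.4), Lemma 5(i) and Gronwall's lemma, $e(T)\le C_Tn^{-1/2}$.

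For the bias, write
$$\rho=u\cdot U*u+u\cdot U*(\xi-r)+(\xi-r)\cdot U*u .$$
By (5.1) and Cauchy–Schwarz, $E|\langle u\cdot U*u,g\rangle|\le C/n$ for $|g|\le1_{Q_z}$. The other two terms are linear in $u$. Let $\beta(t)=\sup_z\sup_{|g|\le1_{Q_z}}|E\langle u_t,g\rangle|$. Since $Eu_0=0$, taking expectations in (5.3) gives
$$\beta(t)\le C\int_0^te^{-\lambda_0(t-s)}\big(n^{-1}+\|\xi_s-r\|_\infty\beta(s)\big)\,ds .\tag{5.6}$$
Gronwall's lemma completes the proof of (a).

*(b)* For some $a>0$, every cell is within a bounded distance of a cell of $\xi_0$-mass at least $2a$. Such a cell has $X_0$-mass at least $a$ outside an event of probability $e^{-cn}$. So Proposition C and Lemma 5(ii) apply for $t\ge t_0$, uniformly in $z$.

We first show that $\xi_t\to r$ uniformly. Letting $n\to\infty$ and using (a), we get $\xi_t(Q_z)\le b$, and
$$\lim_{t\to\infty}\sup_z|\langle\xi_t-r,f_z\rangle|=0\quad\text{for every continuous }f\in W.$$
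The functions $D(x-\cdot)$ and $U(x-\cdot)$, $x\in[0,1]^d$, form a compact subset of $W$. Hence $D*\xi_t\to r$ and $U*\xi_t\to r$ uniformly. The identity
$$\partial_t(\xi-r)=K*(\xi-r)-(\mu+U*\xi)(\xi-r)\tag{5.7}$$
now gives $\|\xi_t-r\|_\infty\to0$.

For small $\varepsilon$ and large $t_0$, (5.4) and Lemma 5 therefore give
$$e(t)\le C_\varepsilon n^{-1/2}+Ce(t_0)+\tfrac12e(t)\qquad\text{for all }t .$$
By (a), $\sup_te(t)\le Cn^{-1/2}$. Inequality (5.6) then holds for all $t$ with a uniform constant, and the same absorption argument gives $\sup_t\beta(t)\le C/n$. ∎

### Proof of Theorem 4

Take $\xi\equiv r$. Suppose that $\nu_0$ is $b$-bounded and $P(X_0(Q_0)<a)\le Ce^{-cn}$. The quantities $e_z(t)$ and $q_z(t)$ are uniformly bounded. Put $\bar e=\sup_z\limsup_{t\to\infty}e_z(t)$. Fatou's lemma in (5.4), together with Lemma 5(ii), gives $\bar e\le C_\varepsilon n^{-1/2}+C\varepsilon\bar e$. Hence
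$$\bar e\le Cn^{-1/2}.\tag{5.8}$$

*(a)* Let $\tau$ be as in the proof of Theorem 3, with $a=1$. The contribution of $\{t<\tau<\infty\}$ to $E|\langle u_t,g\rangle|^p$ vanishes as $t\to\infty$, by the moment bounds. The strong Markov property, (5.8) and Fatou's lemma give
$$\limsup_{t\to\infty}E\big[|\langle u_t,g\rangle|^p;\tau<\infty\big]\le Cn^{-p/2}\|g\|_W^p\,P(\tau<\infty).$$
Survival implies $\tau<\infty$, and $P(\tau<\infty)\le2P(\text{survival})$ for $n\geq n_0$, by (3.6). This proves (a).

*(b)* Start from $\pi_n$. By stationarity and (5.8), $e_z(t)\le C_pn^{-1/2}$ for all $t,z,p$. Now $\rho=u\cdot U*u$, so (5.1) and Hölder's inequality give $q_z(t)\le C/n$. By (5.3),
$$\|\langle u_t,g\rangle-I_t(g)\|_2\le C(e^{-\lambda_0t}+n^{-1})\|g\|_W .$$

Let $m=EX(Q_0)$, so that $m=r+O(n^{-1/2})$. The mean birth intensity is $\gamma mn\,dx$. By stationarity, the mean death intensity is the same. Thus
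$$E[I_t(f)I_t(g)]=\frac{2\gamma m}n\int_0^t\!\!\int(e^{sA}f)(e^{sA}g)\,dx\,ds .$$
Letting $t\to\infty$, we obtain
$$nE[\langle u,f\rangle\langle u,g\rangle]=\int f\,(\Gamma*g)\,dx+O(n^{-1/2})\|f\|_W\|g\|_W,\tag{5.9}$$
where $\Gamma=2\gamma r\int_0^\infty e^{2sA}ds$. This finite measure has Fourier transform $\gamma r/\lambda$, which proves the first formula.

Equality of the birth and death intensities also says that
$$rm=E\langle X,1_{Q_0}U*X\rangle=r^2+2r(m-r)+E\langle u,1_{Q_0}U*u\rangle .$$
Insert (5.1) and apply (5.9) to each term. This gives
$$nr(r-m)=\int U\,d\Gamma+O(n^{-1/2}).$$
Finally, $\Gamma=r\delta_0+\gamma^{-1}K*\Gamma$. The second summand lies in $L^1\cap L^\infty$ and has Fourier transform $r\hat K/\lambda$. Plancherel's theorem gives the second formula. ∎

## 6. Proof of Proposition A

Let $\xi$ be a solution as in (L). Put $u=\xi-r$ and $\bar\xi=\sup\xi$.

**Case 1.** Here $K\ge0$ and $\int K=\mu$, so $\lambda\ge r$. Variation of constants in (5.7), from time $-\infty$, gives
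$$\sup|u|\le\frac{\mu}{\mu+\inf\xi}\sup|u| .$$
Hence $u=0$.

**A criterion.** We show that $u=0$ whenever
$$c_0:=\inf_k\big[\gamma r\bar\xi^{-2}(1-\hat D(k))+\hat U(k)\big]>0 .\tag{6.1}$$
Let $\omega(x)=e^{-\varepsilon|x-x_0|}$, and define
$$\mathcal H(t)=\int\omega^2\Big(\xi_t-r-r\log\frac{\xi_t}r\Big)dx,\qquad \Sigma=\sup_{t,x_0}\int\omega^2u_t^2\,dx<\infty .$$
Then $\mathcal H$ is comparable to $\int\omega^2u^2$, with constants independent of $\varepsilon$. Since $\partial_t\xi=\gamma(D*u-u)-\xi\,U*u$,
$$\mathcal H'=\iint\omega(x)^2\Big[\gamma D(x-y)\frac{u(x)}{\xi(x)}\big(u(y)-u(x)\big)-U(x-y)u(x)u(y)\Big]dx\,dy .$$

We have $|\omega(x)^2-\omega(x)\omega(y)|\le(1\wedge\varepsilon|x-y|)(\omega(x)+\omega(y))^2$. Also, for fixed $x-y$,
$$\int(\omega(x)+\omega(y))^2\big(u(x)^2+u(y)^2\big)\,dx\le8\Sigma .$$
So in any integrand bounded by $C(D+U)(x-y)(u(x)^2+u(y)^2)$, exchanging the weights $\omega(x)^2$ and $\omega(x)\omega(y)$ costs at most $C\eta_\varepsilon\Sigma$. Here
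$$\eta_\varepsilon=\int(D+U)(x)\,(1\wedge\varepsilon|x|)\,dx\longrightarrow0\quad\text{as }\varepsilon\to0 .$$

Make this exchange and symmetrize, using
$$\frac{u(x)}{\xi(x)}-\frac{u(y)}{\xi(y)}=\frac{r\,(u(x)-u(y))}{\xi(x)\xi(y)} .$$
We get
$$\mathcal H'\le-\frac{\gamma r}{2\bar\xi^2}\iint D(x-y)\omega(x)\omega(y)\big(u(x)-u(y)\big)^2\,dx\,dy-\langle\omega u,U*(\omega u)\rangle+C\eta_\varepsilon\Sigma .$$
Expand the square and exchange the weights back in the two diagonal terms. Plancherel's theorem gives
$$\mathcal H'\le-c_0\|\omega u\|_2^2+C\eta_\varepsilon\Sigma\le-c\mathcal H+C\eta_\varepsilon\Sigma .$$
Since $\mathcal H$ is bounded on $(-\infty,0]$, it follows that $\mathcal H\le C\eta_\varepsilon\Sigma$. Taking the supremum over $t$ and $x_0$ gives $\Sigma\le C\eta_\varepsilon\Sigma$. For small $\varepsilon$ this forces $\Sigma=0$.

**Case 2.** We have $\hat U(0)=1$, $\hat D(k)<1$ for $k\ne0$, and $\hat D(k)\to0$ at infinity. So $\hat U\ge0$ implies both (6.1) and $\lambda>0$.

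**Case 3.** Let $m_t(x)=\int_{x+Q_0}\xi_t$ and $\bar m=\sup m$. Then
$$\partial_tm\le\gamma\bar m-\mu m-u_0m^2 .$$
A bounded solution of this inequality on $(-\infty,0]$ cannot exceed the positive root of the right side. Hence $\bar m\le r/u_0$. In the same way, $\partial_t\xi\le\gamma|w|\bar m-\mu\xi$ gives $\bar\xi\le2|w|r/u_0$ when $\mu\ge\gamma/2$. Therefore
$$\gamma r\bar\xi^{-2}\ge\frac{u_0^2}{4|w|^2}\cdot\frac\gamma r .$$
Now $\hat U\ge1/2$ on a neighbourhood of $0$, and $1-\hat D$ is bounded below outside it. So $\inf_k[s(1-\hat D)+\hat U]>0$ for all large $s$. When $r/\gamma$ is small, this gives both (6.1) and $\lambda>0$. ∎

## References

[BD] M. Birkner, A. Depperschmidt, *Survival and complete convergence for a spatial branching system with local regulation*, Ann. Appl. Probab. 17 (2007); arXiv:0711.0649.

[BNPR] H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, *The non-local Fisher–KPP equation: travelling waves and steady states*, Nonlinearity 22 (2009).

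[BP] B. Bolker, S. Pacala, *Using moment equations to understand stochastically driven spatial pattern formation in ecological systems*, Theor. Popul. Biol. 52 (1997).

[BrD] M. Bramson, R. Durrett, *A simple proof of the stability criterion of Gray and Griffeath*, Probab. Theory Related Fields 80 (1988).

[E] A. Etheridge, *Survival and extinction in a locally regulated population*, Ann. Appl. Probab. 14 (2004).

[F] D. Finkelshtein, *Extinction threshold in spatial stochastic logistic model: space homogeneous case*, arXiv:2004.04830.

[FKKK] D. Finkelshtein, Yu. Kondratiev, Yu. Kozitsky, O. Kutoviy, *The statistical dynamics of a spatial logistic model and the related kinetic equation*, arXiv:1401.0557.

[FM] N. Fournier, S. Méléard, *A microscopic probabilistic description of a locally regulated population and macroscopic approximations*, Ann. Appl. Probab. 14 (2004); arXiv:math/0503546.

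[FMH] J. Fontbona, F. Muñoz-Hernández, *Quantitative mean-field limit for interacting branching diffusions*, arXiv:2101.04099.

[FT] D. Finkelshtein, P. Tkachov, *The hair-trigger effect for a class of nonlocal nonlinear equations*, arXiv:1702.08076.

[HR] F. Hamel, L. Ryzhik, *On the nonlocal Fisher–KPP equation: steady states, spreading speed and global bounds*, Nonlinearity 27 (2014).

[HT] J. Hoeksema, O. Tse, *Generalized gradient structures for measure-valued population dynamics and their large-population limit*, arXiv:2207.00853.

[KT] C. Kuehn, P. Tkachov, *Pattern formation in the doubly-nonlocal Fisher–KPP equation*, arXiv:1805.02116.

[MP] P. Maillard, S. Penington, *Branching random walk with non-local competition*, arXiv:2209.14653.

[OC] O. Ovaskainen, S. Cornell, *Space and stochasticity in population dynamics*, Proc. Natl. Acad. Sci. USA 103 (2006).

[P] C. Pouchol, *On the stability of the state 1 in the non-local Fisher–KPP equation in bounded domains*, arXiv:1801.05653.
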